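\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\clref[1]{Claim~\ref{cl:#1}}

\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cA{\mathcal A}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\one{\mathbf 1}
\newcommand\Max{\mathrm{Max}}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\Di{\mathrm{Di}}
\newcommand\Sy{\mathrm{Sy}}
\newcommand\tO{\widetilde O}
\newcommand\bl{\bar\lambda}

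\begin{document}

\title{An asymptotic isodiametric result: the complete intersection theorem for multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine asymptotically the largest size of a $t$-intersecting family of $k$-multisets of an $n$-set with multiplicities at most $\ell$. As $n\to\infty$, uniformly in $\ell$, $k$ and $t$, it is $1+o(1)$ times the size of the largest $\ell_1$-ball of radius $k-t$. Below density $1/2$ the multiset analogues of the Frankl families suffice. Above it, unlike for sets, one needs balls whose centre is not a lattice point. The error term cannot be removed for any $n\ge5$.
\end{abstract}

\section{Introduction}

\subsection{Sets of given diameter}

How large can a subset of a metric space be if its diameter is prescribed? In a finite dimensional normed space a ball is optimal, by a theorem of Mel'nikov~\cite{Me}. Among the discrete spaces, the cube was settled by Kleitman~\cite{Kl}, the Hamming spaces by Ahlswede and Khachatrian~\cite{AK2}, and the grid $\{0,\dots,\ell\}^n$ with the $\ell_1$ distance by Bollob\'as and Leader~\cite{BL}; see also~\cite{ACZ}.

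This paper is about a single level of the grid, where the sum of the coordinates is fixed. Its points are multisets of a given size. They are also the messages of a channel that does not preserve the order of the symbols~\cite{KT}.

\subsection{Intersection theorems for sets}

A family of sets is \textit{$t$-intersecting} if any two of its members, equal or not, share at least $t$ elements. The basic examples are the Frankl families
$$\cA_{t,r}=\{A\subseteq[n]: |A\cap[t+2r]|\ge t+r\}.$$
Erd\H{o}s, Ko and Rado~\cite{EKR} showed that a $1$-intersecting family contains at most a $k/n$ fraction of the $k$-sets if $k\le n/2$. The general case, which is the isodiametric problem in a level of the cube, is solved by the complete intersection theorem.

\begin{theorem}(\cite{AK})
\label{thm:AK}
Let $1\le t\le k\le n$. For some $r\ge0$ the $k$-element members of $\cA_{t,r}$ form a largest $t$-intersecting family of $k$-subsets of $[n]$.
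\end{theorem}

We will need the weighted version, which we quote from Filmus. Let $\mu_\rho(\cG)=\sum_{A\in\cG}\rho^{|A|}(1-\rho)^{n-|A|}$.

\begin{theorem}(\cite{Fi}, see also \cite{AK2})
\label{thm:wAK}
Let $1\le t\le n$ and $0<\rho<1$, and let $r$ be the largest integer with $t+2r\le n$ and $r\le\rho(t+2r-1)$. If $\cG\subseteq2^{[n]}$ is $t$-intersecting, then $\mu_\rho(\cG)\le\mu_\rho(\cA_{t,r})$.
\end{theorem}

\subsection{Multisets, balls, notation}

Throughout, $n\ge2$, $\ell\ge1$, $1\le t\le k\le n\ell$ and $d=k-t$. For $x\in\RR^n$ we write $|x|=\sum x_i$, $\|x\|=\sum|x_i|$ and $x(I)=\sum_{i\in I}x_i$. The all-one vector is $\one$, and the unit vectors are $e_i$.

\begin{defn}
\

$\bullet$ $\cX=\{x\in\{0,\dots,\ell\}^n:|x|=k\}$ is the set of \textit{$k$-multisets} of $[n]$ with multiplicities at most $\ell$. Unrestricted multisets correspond to $\ell=k$.

$\bullet$ The \textit{intersection} $x\wedge y$ is the coordinatewise minimum. A family $\cF\subseteq\cX$ is \textit{$t$-intersecting} if $|x\wedge y|\ge t$ for all $x,y\in\cF$. The largest size of such a family is $\Max=\Max(n,\ell,k,t)$.

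$\bullet$ The \textit{ball} with centre $c\in\RR^n$ is $B(c)=\{x\in\cX:\|x-c\|\le d\}$.
\end{defn}

As $|x\wedge y|=k-\frac12\|x-y\|$, a family is $t$-intersecting exactly if its diameter is at most $2d$. So every ball is $t$-intersecting, whether or not its centre lies in $\cX$. Three kinds of families will matter.

For an integer $p=an+i$ with $0\le i<n$ let $T_p=a\one+e_1+\dots+e_i$, and put $D_p(x)=\|x-T_p\|$. The \textit{Frankl families} of multisets are
$$B(T_{t+2r})=\{x\in\cX:|x\wedge T_{t+2r}|\ge t+r\}.$$
Let $\Fr$ be the size of the largest one. If $p\not\equiv t\pmod 2$ then $B(T_p)\subseteq B(T_{p+1})$, so $\Fr=\max_p|B(T_p)|$.

The \textit{diagonal balls} are the balls $B(s\one)$ with $s\in\RR$. Let $\Di$ be the size of the largest one.

Finally, if $f:\{0,\dots,n\}\to\RR$ satisfies $f(j)+f(n-j)=t$ for all $j$, let
$$S_f=\{x\in\cX: x(I)\ge f(|I|)\text{ for all }I\subseteq[n]\}.$$
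This family is $t$-intersecting, since $|x\wedge y|=x(I)+y([n]\setminus I)$ for some $I$. Let $\Sy=\max_f|S_f|$. The linear function $f(j)=t/2+s(j-n/2)$ gives $B(s\one)$, so $\Di\le\Sy$.

\subsection{Earlier results on $t$-intersecting multisets}

For unrestricted multiplicities, Meagher and Purdy~\cite{MP} solved the case $t=1$ and conjectured that a fixed $t$-multiset gives an optimal family when $n\ge t(k-t)+2$. F\"uredi, Gerbner and Vizer proved this, and more.

\begin{theorem}(\cite{FGV})
If $\ell=k$ and $n\ge2k-t$, then $\Max=\Fr$.
\end{theorem}

The extremal families were described in~\cite{MP2}. The proof in~\cite{FGV} compresses a family until the supports of its members are $t$-intersecting, and then applies \tref{AK}. The range $n<2k-t$ was left open there. Supports cannot be enough in this range, as $t$ may exceed $n$.

Outside that theorem only special cases seem to have been published. Liao, Lv, Cao and Lu~\cite{LLCL} treated bounded multiplicities for $t=1$ and $n\ge k+\lceil k/\ell\rceil$. Kova\v{c}evi\'c~\cite{Ko} settled $n=4$ for unrestricted multisets with $k$ large compared to $d$. Bey and Engel~\cite{BE} found the asymptotic answer to the different problem in which the supports have to be $t$-intersecting, for fixed $\ell$, $t$ and $k/n$.

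\subsection{The main result: balls are asymptotically extremal}

Our first theorem replaces the reduction to supports by a statement that holds for all parameters.

\begin{theorem}
\label{thm:comp}
For every $t$-intersecting family in $\cX$ there is a family $\cF\subseteq\cX$ of the same size such that for all $x,y\in\cF$ there is an integer $p\in[t,2k-t]$ with
$$D_p(x)+D_p(y)\le2d.$$
\end{theorem}

We call $p$ a \textit{witness} for $x,y$. The inequality says that $|x\wedge T_p|+|y\wedge T_p|\ge p+t$. For $\ell=1$ this is Frankl's property of shifted families~\cite{Fr}, and for $n\ge2k-t$ it gives the kernel theorem of~\cite{FGV}. We use it to prove our main result. Note that $n_0$ does not depend on $\ell$, $k$ or $t$.

\begin{theorem}
\label{thm:main}
For every $\varepsilon>0$ there is an $n_0$ such that the following hold for all $n\ge n_0$, all $\ell\ge1$ and all $1\le t\le k\le n\ell$.

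\vspace{2mm}

$(i)$ $\max\{\Fr,\Di\}\le\Max\le(1+\varepsilon)\max\{\Fr,\Di\}$.

\vspace{1mm}

$(ii)$ If $\Fr\le(\frac12-\varepsilon)|\cX|$, then $\Max\le(1+\varepsilon)\Fr$.
\end{theorem}

Small ground sets are covered by a much easier result.

\begin{theorem}
\label{thm:sym}
If $d\ge20n^2$, then $\Max=(1+O(n^2/d))\Sy$.
\end{theorem}

Since $\Max$ is bounded when $n$ and $d$ are, the two theorems together leave no asymptotic regime open.

\begin{corollary}
Along any sequence of parameters with $\Max\to\infty$ we have
$$\Max=(1+o(1))\max\{\Fr,\Sy\}.$$
\end{corollary}

In view of the earlier results one might expect that $\Max=\Fr$ always holds. This is false. The diagonal balls, the threshold $1/2$ and the error term in \tref{main} are all needed, already for unrestricted multisets.

\begin{theorem}
\label{thm:sharp}
Let $\ell=k$.

\vspace{2mm}

$(i)$ For every $\frac12<\alpha<1$ there are $k\sim(\sqrt2+1)n$ and $t\sim(\sqrt2-1)n$ such that
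$$\lim_{n\to\infty}\frac{|B(\frac32\one)|}{|\cX|}=\alpha,\qquad\text{but}\qquad\limsup_{n\to\infty}\max_{c\in\ZZ^n}\frac{|B(c)|}{|\cX|}<\alpha.$$

$(ii)$ For every $n\ge5$ there is a $\delta>0$ such that $\Max\ge(1+\delta)\max_{c\in\RR^n}|B(c)|$ for infinitely many pairs $(k,t)$.
\end{theorem}

The main idea of the proof of \tref{main} is to tilt the counting measure exponentially, with the parameters that optimize the Chernoff bound for balls. Such tilts are known to give the correct exponent in isoperimetric problems on product spaces~\cite{ABS}, but we need the correct constant as well. If the tilt is strong, the witnesses lie in a window of $o(n)$ coordinates, and the problem becomes a sharp inequality for functions on the cube. If the tilt is weak, the problem becomes one about Gaussian measure.

\subsection{Warm up: bounded diameter}
\label{sec:warm}

The map $x\mapsto(\ell-x_n,\dots,\ell-x_1)$ replaces $k$ by $n\ell-k$ and preserves distances. For fixed $d$ it also preserves our three kinds of families. If $d\ge k$ then $\cX=B(T_0)$, and $d=0$ is trivial. So in the proofs of Theorems~\ref{thm:main} and~\ref{thm:sym} we may assume
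\begin{equation}
\label{eq:range}
1\le d<k\le n\ell/2.
\end{equation}
In particular all witnesses lie in $[0,n\ell]$. The simplest use of them is the following.

\begin{lemma}
\label{lem:bounded}
If \eqref{eq:range} holds, $d$ is fixed and $n\to\infty$, then $\Max=(1+O(1/n))\Fr$.
\end{lemma}

\begin{proof}
Let $\cF$ be as in \tref{comp}. Taking $y=x$, we see that each $x\in\cF$ has $D_p(x)\le d$ for some $p=p(x)\in[t,2k-t]$. The vectors $T_t$ and $T_{2k-t}$ differ in $2d$ coordinates. Only $O(n^{d-1})$ members $x$ have $D_p(x)<d$ or differ from $T_p$ in one of these coordinates. Every other member has $D_q(x)=d+|q-p(x)|$ for all $q\in[t,2k-t]$, so two of them have a witness only if $p(x)=p(y)$. Hence $|\cF|\le\Fr+O(n^{d-1})$. On the other hand $\Fr\ge|B(T_t)|\ge\binom{\lceil n/2\rceil}{d}$.
\end{proof}

\section{Proof of \tref{comp}}

We symmetrize with respect to the hyperplanes $x_i-x_j=m$, where $i<j$ and $m\in\ZZ$. We call them \textit{mirrors}. This is the usual two-point symmetrization, and it plays the role of the shifting and the down-compression in~\cite{FGV}.

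The reflection $s$ in a mirror replaces $(x_i,x_j)$ by $(x_j+m,x_i-m)$. It preserves $\ZZ^n$, $|x|$ and the $\ell_1$ distance, and it permutes the mirrors. One of the regions cut out by the mirrors is
$$\mathcal C=\{x:x_1>x_2>\dots>x_n>x_1-1\}.$$
The \textit{inner side} of a mirror is the closed side containing $\mathcal C$. Given a mirror, let $x^+$ be the one of $x,sx$ on its inner side, and $x^-$ the other one. Two pairs of reals are closest in $\ell_1$ when they are ordered in the same way, so
\begin{equation}
\label{eq:sort}
\|x^--y^-\|=\|x^+-y^+\|\le\|x^+-y^-\|=\|x^--y^+\|.
\end{equation}
A set $A$ is \textit{stable} at the mirror if $x\in A$ implies $x^+\in A$. It is \textit{stable} if this holds at every mirror.

Given $\cF\subseteq\cX$ and a mirror, replace each $x\in\cF$ with $x^+\notin\cF$ by $x^+$. This keeps the size. It does not increase the diameter: if $x$ moves and $y$ does not, then $y=y^+$ or $y^+\in\cF$, and \eqref{eq:sort} applies. The two new coordinates of $x$ lie between the old ones, so we stay in $\cX$. Each move decreases $(\sum x_i^2,\sum ix_i)$ lexicographically. So after finitely many steps the family is stable.

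Since $D_p(x)\ge|p-k|$, any $p$ with $D_p(x)+D_p(y)\le2d$ lies in $[t,2k-t]$. Thus it remains to apply the next lemma with $A=B$. The induction is modelled on the lifting property of the Bruhat order.

\begin{lemma}
Let $A,B\subseteq\{x\in\ZZ^n:|x|=k\}$ be stable, with $\|x-y\|\le2d$ for all $x\in A$ and $y\in B$. Then for all $x\in A$ and $y\in B$ there is an integer $p$ with $D_p(x)+D_p(y)\le2d$.
\end{lemma}

\begin{proof}
We use induction on $(\sum x_i^2,\sum ix_i)$. If $x$ is in the closure of $\mathcal C$, then $x=T_k$, and $p=k$ works. Otherwise $x\ne x^+$ for one of the $n$ walls of $\mathcal C$. Let $s$ be the reflection in this wall. No other mirror separates $\mathcal C$ from $s\mathcal C$, so $s$ permutes the inner sides of the other mirrors. Hence $sA$ and $sB$ are stable at the other mirrors, and $A'=A\cap sA$ and $B'=B\cup sB$ are stable. All distances between $A'$ and $B'$ are at most $2d$. Since $x^+\in A'$ and $y^-\in B'$, induction gives a $p$ with
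$$D_p(x^+)+D_p(y^-)\le2d.$$
If $sT_p=T_p$, we are done.

The point $T_p$ lies on all walls but one, and this wall corresponds bijectively to $p$ modulo $n$. So if $sT_p\ne T_p$, then $s$ fixes $T_{p-1}$ and $T_{p+1}$. Moreover $T_{p-1},T_p,T_{p+1},sT_p$ are the vertices of a unit square. Therefore $D_p(y^+)+D_p(y^-)=D_{p-1}(y)+D_{p+1}(y)$, and \eqref{eq:sort} gives
$$D_{p-1}(y)+D_{p+1}(y)\le2D_p(y^-).$$
Also $D_{p\pm1}(x)=D_{p\pm1}(x^+)\le D_p(x^+)+1$. So the two even numbers $D_{p\pm1}(x)+D_{p\pm1}(y)$ have sum at most $4d+2$, and one of them is at most $2d$.
\end{proof}

\begin{remark}
As $\cX$ is stable, \eqref{eq:sort} gives $|B(c^+)|\ge|B(c^-)|$. Repeated reflections take any $c\in\ZZ^n$ to $T_{|c|}$. Hence $\max_{c\in\ZZ^n}|B(c)|=\Fr$.
\end{remark}

\section{Proof of \tref{sym}}

For real numbers $0<d\le k\le n\ell/2$ let $\Delta=\{x\in[0,\ell]^n:|x|=k\}$. We normalize the $(n-1)$-dimensional volume so that $\Pi=\{\sum_{i<n}s_i(e_i-e_{i+1}):0\le s_i<1\}$ has volume $1$. Let $V$ be the largest volume of a subset of $\Delta$ with diameter at most $2d$. Let $V_0$ be the largest volume of the intersection of $\Delta$ with an $\ell_1$-ball of radius $d$. The following lemma contains \tref{sym}.

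\begin{lemma}
\label{lem:vol}
Let $d\ge20n^2$. For integer parameters, up to factors $1+O(n^2/d)$, the numbers $\Max$ and $\Sy$ are equal to $V$, and the numbers $\Fr$, $\Di$ and $\max_{c\in\RR^n}|B(c)|$ are equal to $V_0$. Changing $\ell$ and $k$ by at most $1$ changes $V$ and $V_0$ by such a factor.
\end{lemma}

\begin{proof}
The maximum $V$ is attained by a compact convex set $A$. The Minkowski average of the images of $A$ under all permutations of the coordinates lies in $\Delta$ and has diameter at most $2d$. By the Brunn--Minkowski inequality its volume is at least $V$. So we may take $A$ symmetric. In the same way $V_0$ is attained by a set $A_0$ whose centre is a multiple of $\one$.

To \textit{shrink} a set means to apply the homothety with centre $\frac kn\one$ and ratio $1-10n/d$. This multiplies volumes by $1-O(n^2/d)$. Since $k/n$ and $\ell-k/n$ are at least $d/n$, it moves coordinates from $[-2,\ell+2]$ into $[1,\ell-1]$.

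If $\cF\subseteq\cX$, then $\cF+\Pi$ has volume $|\cF|$, and after shrinking it lies in $\Delta$. Points of $\Pi$ have norm at most $n$. So if $\cF$ has diameter at most $2d$, or lies in a ball of radius $d$, then the same holds for the shrunken set. This gives the upper bounds.

Conversely, shrink $A$ to $A'$. By averaging, some translate $A'+w$ with $w\in\Pi$ contains at least $\mathrm{vol}\,A'$ lattice points, and they lie in $\cX$. Let $f_1(j)$ be the minimum of $x(I)$ over $x\in A'$, where $|I|=j$. The diameter of $A'$ is at most $2d-20n$, so $f_1(j)+f_1(n-j)\ge t+10n$. Our lattice points satisfy $x(I)\ge f_1(|I|)-n$, so they lie in some $S_f$. Starting from $A_0$, we get lattice points within distance $d-9n$ of a multiple of $\one$. They lie in a diagonal ball, and after rounding the centre also in some $B(T_p)$.

For the last statement, translate along $\one$ and shrink.
\end{proof}

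\section{Proof of \tref{main}}

It is enough to show that every sequence of parameters with $n\to\infty$ has a subsequence along which
\begin{equation}
\label{eq:goal}
\begin{split}
&\text{either}\quad\Max\le(1+o(1))\Fr,\\
&\text{or}\quad\Max\le(1+o(1))\max\{\Fr,\Di\}\ \text{ and }\ \Fr\ge(\tfrac12-o(1))|\cX|.
\end{split}
\end{equation}
Asymptotic notation refers to this sequence, and we pass to subsequences freely. By \tref{AK}, Section~\ref{sec:warm} and \lref{vol} we may assume \eqref{eq:range} and
$$\ell\ge2,\qquad d\to\infty,\qquad d\le n^{10}.$$
Indeed, if $d>n^{10}$, multiply $\ell,k,d$ by $n^{10}/d$, and round $\ell$ up and $k$ down. This changes $V/V_0$ by a factor $1+o(1)$. For the new parameters $V/V_0\to1$, by \eqref{eq:goal} or because $k=d$. So $\Max\sim\Fr$ for the old ones.

Let $\cF$ be a family of size $\Max$ as in \tref{comp}.

\subsection{Three lemmas}

The first lemma solves the limiting problem for a strong tilt. We write $w^z=\prod w_i^{z_i}$.

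\begin{lemma}
\label{lem:cube}
Let $w_1,\dots,w_m>0$, $0<\beta<1$, $\delta\in\{0,1\}$ and $\emptyset\ne S\subseteq\{0,1\}^m$. Suppose that $\psi:S\to\ZZ$ satisfies $\psi(z)\equiv|z|+\delta\pmod2$ and $\psi(z)+\psi(z')\ge\|z-z'\|$ for all $z,z'\in S$. Then there is a $c\in\{0,1\}^m$ with $|c|\equiv\delta\pmod2$ and
$$\sum_{z\in S}w^z\beta^{\psi(z)}\le\sum_{z\in\{0,1\}^m}w^z\beta^{\|z-c\|}.$$
\end{lemma}

\begin{proof}
Flipping coordinate $i$ replaces $w_i$ by $1/w_i$ and $\delta$ by $1-\delta$. So we may assume $1\ge w_1\ge\dots\ge w_m$, and by continuity $w_1<1$. We show that $c=\delta e_1$ works.

Replace $\psi$ by $z\mapsto\min_{z'\in S}(\psi(z')+\|z-z'\|)$. The hypotheses now hold on the whole cube, and $\psi$ changes by exactly $1$ along each edge. Divide both sides of the inequality by $\prod(1+w_i\beta)$. The right side then depends on $w_1$ only. As a function of $w_i$, the left side is $A+B(\beta+w_i)/(1+w_i\beta)$ with $B\ge0$, which is nondecreasing. So we may assume that all $w_i$ are equal to some $w<1$.

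Let $m'\to\infty$ and $r=\lfloor m'w\beta/(1+w\beta)\rfloor$, and consider the set system
$$\cG_\psi=\{(z,u)\in\{0,1\}^{m}\times\{0,1\}^{m'}:\tfrac12(|z|+\psi(z)-\delta)+|u|\le r\}.$$
The union of $z$ and $z'$ has size $\frac12(|z|+|z'|+\|z-z'\|)$, so the union of two members has size at most $2r+\delta$. Hence the complements are $t'$-intersecting, with $t'=m+m'-2r-\delta$. Put $\rho=\beta/(w+\beta)$. Since $w<1$,
$$\frac r{t'+2r-1}\to\frac{w\beta}{1+w\beta}<\rho.$$
By \tref{wAK} the complements have measure at most $\mu_\rho(\cA_{t',r})$ for large $m'$. Equality holds for $\psi(z)=\|z-\delta e_1\|$, as they then form a copy of $\cA_{t',r}$.

Up to a factor independent of $\psi$, this measure is
$$\sum_z(w/\beta)^{|z|}\,H\big(r-\tfrac12(|z|+\psi(z)-\delta)\big),\qquad H(j)=\sum_{i\le j}\binom{m'}i(w/\beta)^i.$$
The terms of $H$ are log-concave, and near $i=r$ the ratio of consecutive terms tends to $\beta^{-2}$. So $H(r-j)/H(r)\to\beta^{2j}$ for fixed $j$. After division by $H(r)$ the sum tends to $\beta^{-\delta}\sum_zw^{|z|}\beta^{\psi(z)}$, and the lemma follows.
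\end{proof}

The second lemma solves the limiting problem for a weak tilt. Let $\Phi$ be the standard normal distribution function. The Gaussian isoperimetric inequality~\cite{Bo,ST} states that, for the standard Gaussian measure $\gamma$, the Euclidean $r$-neighbourhood of a Borel set $A$ has measure at least $\Phi(\Phi^{-1}(\gamma(A))+r)$.

\begin{lemma}
\label{lem:gauss}
Let $\gamma$ be a nondegenerate Gaussian probability measure on an affine space, and let $L_q$ be finitely many affine functions. Let $A$ be a Borel set with $\min_q(L_q(y)+L_q(y'))\le0$ for all $y,y'\in A$.

$(i)$ If $\EE_\gamma L_q>0$ for all $q$, then $\gamma(A)\le\max_q\gamma(L_q\le0)$.

$(ii)$ Otherwise some convex combination $L$ of the $L_q$ has $\EE_\gamma L\le0$ and $\gamma(A)\le\gamma(L\le0)$.
\end{lemma}

\begin{proof}
Take $\gamma$ standard. No midpoint of two points of $A$ lies in the open convex set $U=\{y:L_q(y)>0\text{ for all }q\}$.

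$(i)$ Here $0\in U$. Let $r$ be the distance from $0$ to the complement of $U$, so that $\max_q\gamma(L_q\le0)=\Phi(-r)$. The open $r$-neighbourhoods of $A$ and $-A$ are disjoint, so each has measure at most $1/2$. Hence $\gamma(A)\le\Phi(-r)$.

$(ii)$ If $U$ is empty, separate the image of $(L_q)_q$ from the open positive orthant. This gives a convex combination that is nonpositive everywhere. Otherwise, for $z\in U$ the set $A$ contains at most one point of each pair $\{y,2z-y\}$. Choosing the point of larger density from each pair shows that $\gamma(A)\le\Phi(\|z\|_2)$. By continuity this also holds for the point $z$ of the closure of $U$ nearest to $0$. If $z=0$, take for $L$ an $L_q$ that vanishes at $0$. If $z\ne0$, the optimality conditions for $z$ give a convex combination $L$ that is a positive multiple of $z\cdot(y-z)$. Then $\gamma(L\le0)=\Phi(\|z\|_2)$.
\end{proof}

The third lemma is the classical local limit theorem, with the uniformity that we need. The notation $\tO$ hides a factor $\log^{O(1)}N$.

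\begin{lemma}
\label{lem:llt}
Let $S$ be a sum of independent integer vectors $Y_i$ of dimension at most $3$, and let $\varphi$ be the Gaussian density with the same mean and covariance. Let $N\to\infty$, and let $M$ be a diagonal matrix with diagonal entries in $[1,N^{O(1)}]$. Suppose that
$$\sum_i\EE\|M^{-1}(Y_i-\EE Y_i)\|^j=O(N)\quad(j=2,3),$$
$$\sum_i\big(1-|\EE e^{\mathrm i\omega\cdot Y_i}|^2\big)=\Omega\big(N\min\{1,\|M\omega\|^2\}\big)\quad(\|\omega\|_\infty\le\pi).$$
Then the covariance matrix $\Sigma$ of $S$ is $\Theta(NM^2)$ as a quadratic form, and:

$(i)$ $\PP(S=y)=\varphi(y)+O(N^{-1/2}\max\varphi)$ for all lattice points $y$.

$(ii)$ If $S$ is a sum of $N$ copies of $Y$, and $\|M^{-1}Y\|$ has a uniformly exponential tail, then $\PP(S=y)=(1+\tO(N^{-1/2}))\varphi(y)$ whenever $\|M^{-1}(y-\EE S)\|=\tO(\sqrt N)$.
\end{lemma}

\begin{proof}
The lower bound on $\Sigma$ follows by letting $\omega\to0$. So the Lyapunov ratio of $\omega\cdot S$ is $O(N^{-1/2})$ for all $\omega\neq0$. Put $u^2=\omega^T\Sigma\omega$. By~\cite[Chapter V, Lemma 1]{Pe}, the characteristic functions of $S$ and $\varphi$ differ by $O(N^{-1/2}u^3e^{-u^2/3})$ while $u$ is at most a small multiple of $\sqrt N$. For the other $\omega$ with $\|\omega\|_\infty\le\pi$, that of $S$ is $e^{-\Omega(N)}$. As $\max\varphi\ge N^{-O(1)}$, Fourier inversion gives $(i)$.

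For $(ii)$, tilt each summand by $e^{\vartheta\cdot Y}$, where $\vartheta=\Sigma^{-1}(y-\EE S)$. Then $\|M\vartheta\|=\tO(N^{-1/2})$, and the hypotheses remain true. By Taylor's formula, the new mean of $M^{-1}(S-y)$ is $\tO(1)$, the new covariance is $(1+\tO(N^{-1/2}))\Sigma$, and
$$\log\EE e^{\vartheta\cdot(S-y)}=-\tfrac12\vartheta^T\Sigma\vartheta+\tO(N^{-1/2}).$$
Now $\PP(S=y)$ is $\EE e^{\vartheta\cdot(S-y)}$ times the tilted probability, which is $(1+\tO(N^{-1/2}))\max\varphi$ by $(i)$.
\end{proof}

\subsection{A change of measure}

\subsubsection{The choice of the tilt}

For $\theta\in\RR$, $\lambda\ge0$ and $c\in\{0,\dots,\ell\}$ consider the probability distribution
$$P_c(j)=Z_c^{-1}e^{-\theta j-\lambda|j-c|}\qquad(0\le j\le\ell).$$
We write $X$ for a random variable with this law and $E_c$ for the expectation. The convex function
$$\Lambda(\theta,\lambda)=\theta k+\lambda d+n\log\max_cZ_c$$
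is at least $|\theta|k+\lambda d$, and $\Lambda(-\theta,\lambda)=\Lambda(\theta,\lambda)+\theta(n\ell-2k)$. So it has a minimizer with $\theta\ge0$. We fix one and put
$$\cZ=e^{\Lambda(\theta,\lambda)},\qquad\rho=\frac1{1+e^\lambda},\qquad\tau_c=P_c(X>c).$$
Direct computation gives
\begin{equation}
\label{eq:odds}
\frac{\tau_c}{1-\tau_c}=\frac{\sum_{j=1}^{\ell-c}e^{-(\theta+\lambda)j}}{\sum_{j=0}^ce^{(\theta-\lambda)j}},\qquad
\frac{Z_{c+1}}{Z_c}=e^{-\lambda}(1-\tau_c)+e^\lambda\tau_c.
\end{equation}
So $\tau_c$ is strictly decreasing, $\tau_{\ell-1}<\rho$, and $Z_{c+1}/Z_c-1=(e^\lambda-e^{-\lambda})(\tau_c-\rho)$. We obtain $P_{c+1}$ from $P_c$ by multiplying the odds of the event $X>c$ by $e^{2\lambda}$ and keeping the two conditional laws. In particular $P_c$ is stochastically increasing in $c$.

Let $a$ be the least $c$ with $\tau_c\le\rho$. Then $Z_c$ increases up to $c=a$ and decreases afterwards. Both $P_a(X>a)$ and $P_a(X<a)$ are at most $\rho\le\frac12$, so $a$ is a median of $P_a$. We speak of a \textit{tie} if $\lambda>0$ and $\tau_a=\rho$. For $\lambda>0$ the only maximizers of $Z_c$ are $a$ and, in a tie, $a+1$. They are less than $\ell$.

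The first order conditions at the minimum give a $\kappa\in[0,1]$, which is $0$ unless there is a tie, such that
\begin{equation}
\label{eq:means}
\begin{split}
k/n&=(1-\kappa)E_aX+\kappa E_{a+1}X,\\
d/n&\ge(1-\kappa)E_a|X-a|+\kappa E_{a+1}|X-a-1|,\quad\text{with equality if }\lambda>0.
\end{split}
\end{equation}
Since $d<k$, we cannot have $a=\kappa=0$. Hence $\tau_0\ge\rho$, and \eqref{eq:odds} gives $0\le\theta\le\log2$. Put
$$p_0=an+\lfloor\kappa n\rfloor,\qquad\sigma=1/P_a(a),\qquad N=ne^{-\lambda},\qquad\bl=\min\{\lambda,1\}.$$
We may assume that each of $\lambda$ and $\sigma$ is bounded or tends to infinity.

\begin{lemma}
\label{lem:shape}
Let $c,j\in\{0,\dots,\ell\}$ and $c=a+O(\sigma)$.

$(i)$ $\bl=O(1/\sigma)$, and $P_c(j)=\Theta(e^{-\lambda|j-c|}/\sigma)$ if $j=a+O(\sigma)$.

$(ii)$ $P_c(j)=O(e^{-\lambda}\sigma^{-1}e^{-\Omega(|j-c|/\sigma)})$ if $j\ne c$.

$(iii)$ If $\sigma\to\infty$, then $a$ and $\ell-a$ are $\Omega(\sigma)$.

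$(iv)$ If $c<\ell$ and $|c-a|=O(1)+o(\sigma)$, then
$$P_{c+1}(X>c)-P_c(X>c)=\Theta(\bl),\qquad E_{c+1}X-E_cX=\Theta(\bl\sigma).$$
\end{lemma}

\begin{proof}
If $\lambda\to\infty$, then $\sigma\to1$, and everything follows from $0\le\theta\le\log2$. Let $\lambda$ be bounded. If $\sigma\ge4$, then $P_a(X>a)$ and $P_a(X<a)$ are at least $1/4$. In that case $\sum_{j\ge1}e^{-(\theta+\lambda)j}\ge\sigma/4$, so $\theta+\lambda\le4/\sigma$. Hence $\theta+\lambda=O(1/\sigma)$ in all cases. Since $P_c/P_a=e^{O(\lambda|c-a|)}$, this gives $(i)$.

On either side of $a$ there is a point within distance $2\sigma$ whose $P_a$-probability is at most $1/(2\sigma)$. As $P_a$ is log-concave, $(ii)$ follows. Now $(iii)$ holds because all point probabilities are $O(1/\sigma)$. In $(iv)$, both $\tau_c$ and $1-\tau_c$ are $\Omega(1)$, and the two conditional means differ by $\Theta(\sigma)$. Multiplying the odds by $e^{2\lambda}$ gives the statement.
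\end{proof}

By \eqref{eq:means} we have $d=\Omega(N\sigma)$, and $d=\Theta(N\sigma)$ if $\lambda>0$. Consequently
$$N\to\infty,\qquad d\le N^{O(1)},\qquad\sigma\le N^{O(1)}.$$

We will apply \lref{llt} to summands of three types, where $X$ has law $P_c$ with $|c-a|\le1$:

\vspace{2mm}

(A) $X$ itself, with $M=1$, when $c=a=0$;

(B) $((X-c)^+,(c-X)^+)$, with $M=\mathrm{diag}(\sigma,\sigma)$;

(C) $(1_{X\ge b},(X-b)^+,(b-1-X)^+)$, with $M=\mathrm{diag}(1,\sigma,\sigma)$, when $\lambda\to0$, $b\in\{a,a+1\}$ and $0<b<\ell$. The last coordinate is omitted if $b=1$.

\vspace{2mm}

The scaled moments of a summand are $O(e^{-\lambda})$ by \lref{shape}$(ii)$. For the other hypothesis write $1-|\EE e^{\mathrm i\omega\cdot Y}|^2=\EE(1-\cos\omega\cdot(Y-Y'))$, where $Y'$ comes from an independent copy $X'$. For $|\xi|\le\pi$, the average of $1-\cos\xi(j-j')$ over distinct $j,j'$ in an interval of length $\Theta(\sigma)$ is $\Omega(\min\{1,\sigma^2\xi^2\})$. Restrict $X,X'$ to such an interval starting or ending at $c$. This gives the bound $\Omega(e^{-\lambda}\min\{1,\|M\omega\|^2\})$ in (A), and in (B) if $0<c<\ell$. In (C), intervals starting at $b$ or ending at $b-1$ give the same bound unless $\sigma(|\omega_2|+|\omega_3|)$ is at most a small multiple of $|\omega_1|$. In that case take $X$ and $X'$ from opposite intervals.

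\subsubsection{The size of Frankl families}

For $0\le p\le n\ell$ let $\PP_p$ be the product of the laws $P_c$ over the coordinates $c$ of $T_p$, and let $\zeta_p\le1$ be the product of the numbers $Z_c/Z_a$. For every $x\in\cX$,
\begin{equation}
\label{eq:count}
\cZ\,\zeta_p\,e^{\lambda(D_p(x)-d)}\,\PP_p(x)=1.
\end{equation}
So $|\mathcal E|\le\cZ\,\PP_p(\mathcal E)$ for $\mathcal E\subseteq B(T_p)$. If $p\equiv t\pmod2$, then
\begin{equation}
\label{eq:ball}
|B(T_p)|=\cZ\zeta_p\sum_{j\ge0}e^{-2\lambda j}\,\PP_p(|x|=k,\ D_p(x)=d-2j).
\end{equation}

We may assume that $p_0=\Omega(n)$ or $p_0=o(n)$, and we choose a candidate $p^*$ accordingly.

$\bullet$ If $p_0=\Omega(n)$, let $p^*$ maximize $\zeta_p$ among the $p\equiv t\pmod 2$ with $|p-p_0|\le1$. Let $g$ be the value $\max\varphi$ of \lref{llt} for the sum of the $n$ vectors (B) under $\PP_{p_0}$.

$\bullet$ If $p_0=o(n)$, then $a=0$ and there is a tie. Let $r=\lfloor\rho(t-1)/(1-2\rho)\rfloor$ and $p^*=t+2r$. Let $g$ be the value $\max\varphi$ for $|x|$ under $\PP_0$.

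\begin{lemma}
\label{lem:lower}
$\Fr\ge\cZ N^{-O(1)}$. If $\bl\sqrt N\to\infty$, then
$$|B(T_{p^*})|\ge(1-o(1))\,\cZ g\cdot\begin{cases}\zeta_{p^*}/(1-e^{-2\lambda})&\text{if }p_0=\Omega(n),\\ e^{\lambda t}\mu_\rho(\cA_{t,r})&\text{if }p_0=o(n).\end{cases}$$
\end{lemma}

\begin{proof}
Write $p=p^*$.

\textit{Case 1:} $p_0=\Omega(n)$. By \eqref{eq:odds} and \lref{shape}, $\zeta_p\ge Z_{a+1}/Z_a\ge e^\lambda\tau_a=\Omega(1)$. Prescribing $|x|$ and $D_p(x)$ is the same as prescribing the sum of the vectors (B). By \eqref{eq:means}, $\EE_p|x|=k+O(\sigma)$ and $\EE_pD_p\le d+O(\sigma)$, with $\EE_pD_p=d+O(\sigma)$ if $\lambda>0$. By \lref{llt}, the probability in \eqref{eq:ball} is $(1+o(1))g$ whenever $d-2j=\EE_pD_p+o(\sigma\sqrt N)$. Both statements follow.

\textit{Case 2:} $p_0=o(n)$. Here $P_1(0)=\rho$ and $\sigma\le2$. Subtracting the equations \eqref{eq:means} gives $\kappa n=t/(1-2\rho)$. So $0\le\kappa n-p=O(1/\bl)$. Hence $p\le p_0$, $\zeta_p=1$, and $\EE_p|x|=k+O(1)$ by \lref{shape}$(iv)$.

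Let $u$ be the number of zeros among $x_1,\dots,x_p$. It is binomial with parameters $p$ and $\rho$. By the choice of $r$ we have $\rho(p+1)-1\le r\le\rho(p-1)$, so $r$ is a mode of $u$, and $\PP_p(u=r)=\Omega(N^{-1/2})$. On $\cX$ the condition $D_p=d-2j$ means $u=r-j$. Given the positions of these $r-j$ zeros, $|x|$ is a sum of independent variables with mean $k+O(1+j)$. Its variance is $1+o(1)$ times that under $\PP_0$. So by \lref{llt} the conditional probability of $|x|=k$ is $(1+o(1))g$ for $j=o(\sqrt N)$. The term $j=0$ gives the first statement.

If $\bl\sqrt N\to\infty$, the terms with $j=o(\sqrt N)$ carry almost all of
$$\sum_{j\ge0}e^{-2\lambda j}\PP_p(u=r-j)=e^{\lambda t}\mu_\rho(\cA_{t,r}),$$
because $\PP_p(u=r-j)$ decreases in $j$. This gives the second statement.
\end{proof}

We call a quantity \textit{negligible} if it is at most $\cZ N^{-\omega(1)}$. By \lref{lower} we may delete negligibly many members from $\cF$. There are only $2d+1\le N^{O(1)}$ possible witnesses, so union bounds over them cost nothing. Put
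$$R=\lceil\sqrt N\log N/\bl\rceil.$$

\begin{lemma}
\label{lem:range}
If $\lambda>0$ and $R=o(\sigma n)$, then the union of the balls $B(T_p)$ with $|p-p_0|\ge R$ is negligible.
\end{lemma}

\begin{proof}
By \lref{shape}$(iv)$, the mean of $|x|$ under $\PP_{p_0+R}$, if this measure is defined, is $k+\Omega(\sigma\sqrt N\log N)$. By \lref{shape}$(ii)$ and Bernstein's inequality, $\PP_{p_0+R}(|x|\le k)\le e^{-\Omega(\log^2N)}$. By stochastic monotonicity the same bound holds for all larger $p$. The case $p\le p_0-R$ is symmetric.
\end{proof}

\subsection{First case --- a strong tilt}

Suppose that $\bl\sqrt N\ge\log^3N$. Then $R=o(n)$. We show that $\Max\le(1+o(1))\Fr$.

\begin{claim}
After deleting negligibly many members of $\cF$, every witness $q$ satisfies $|q-p_0|\le2R$.
\end{claim}

\begin{proof}
By \lref{range} we may assume that each member lies in a ball $B(T_p)$ with $|p-p_0|\le R$. For such a $p$ and any $q\in[t,2k-t]$, \eqref{eq:count} gives
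$$\sum_{x\in B(T_p)}e^{\lambda(d-D_q(x))/2}\le\cZ\sum_{x\in\{0,\dots,\ell\}^n}\sqrt{\PP_p(x)\PP_q(x)}.$$
The last sum is a product of $n$ factors, each at most $1$. Where $T_p$ and $T_q$ differ, the two laws have total variation distance $\Omega(\bl)$, by \lref{shape}$(iv)$ and stochastic monotonicity. There the factor is $1-\Omega(\bl^2)$. So for $|q-p_0|>2R$ the product is at most $e^{-\Omega(\bl^2R)}\le e^{-\Omega(\log^4N)}$.

By Markov's inequality, all but negligibly many members satisfy $\lambda(D_q(x)-d)\ge-\log^2N$ for all $q$, and $\lambda(D_q(x)-d)>\log^2N$ for all $q$ with $|q-p_0|>2R$. Such a $q$ cannot be a witness for two of these members.
\end{proof}

\textit{Case 1:} $p_0=o(n)$. Put $m=p_0+2R$, so that $p^*\le m=o(n)$. By the claim, the traces of the supports of the members of $\cF$ on $[m]$ form a $t$-intersecting family $\cG$. Under $\PP_0$ the trace has law $\mu_\rho$. Given $x_1,\dots,x_m$, the probability of $|x|=k$ is at most $(1+o(1))g$ by \lref{llt}. As $D_0=k$ on $\cX$, \eqref{eq:count} gives
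$$|\cF|\le(1+o(1))\cZ ge^{\lambda t}\mu_\rho(\cG).$$
We are done by \tref{wAK} and \lref{lower}.

\vspace{2mm}

\textit{Case 2:} $p_0=\Omega(n)$. The lattice points $z$ with $T_{p_0-2R}\le z\le T_{p_0+2R}$ form a cube $K$. Let $J$ be the set of its $4R$ free coordinates. Let $\bar x$ be the point of $K$ nearest to $x$. Then $\|x-c\|=\|x-\bar x\|+\|\bar x-c\|$ for all $c\in K$. On the set $\{\bar x:x\in\cF\}$ define
$$\psi(z)=d-\max\{\|x-z\|:x\in\cF,\ \bar x=z\}.$$
Then $\psi(z)\equiv|z|+t\pmod2$. By the claim, for any $z,z'$ in this set there is a $T_q\in K$ with
$$\psi(z)+\psi(z')\ge\|z-T_q\|+\|z'-T_q\|\ge\|z-z'\|.$$

Fix the restriction $x_J$ of $x$ to $J$. It determines $z=\bar x$. If $x\in\cF$, then $|x|=k$ and $\|x-z\|=d-\psi(z)-2j$ for some $j\ge0$. For each $j$ this prescribes the sum of the vectors (B) outside $J$, where $z$ agrees with $T_{p_0}$. Since $|J|=o(n)$, this event has $\PP_{p_0}$-probability at most $(1+o(1))g$. Turning probabilities into counts and summing over $j$ and $x_J$, we get
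$$|\cF|\le(1+o(1))\frac{\cZ g}{1-e^{-2\lambda}}\;Z_a^{-|J|}\sum_{x_J}e^{-\theta|x_J|-\lambda\|x_J-z_J\|-\lambda\psi(z)}.$$
Group the terms according to $z$. The coefficient of $e^{-\lambda\psi(z)}$ is a product over the coordinates. So by \lref{cube} the last sum is at most $\prod_{i\in J}Z_{c_i}$, for some $c\in K$ with $|c|\equiv t\pmod2$.

By \lref{lower} it remains to see that $\prod_{i\in J}(Z_{c_i}/Z_a)\le\zeta_{p^*}$. If there is a tie or $an\equiv t\pmod 2$, then $\zeta_{p^*}=1$. Otherwise $p_0=an$ and some $c_i$ with $i\in J$ differs from $a$. Then the product is at most $\max\{Z_{a-1},Z_{a+1}\}/Z_a=\zeta_{p^*}$.

\subsection{Second case --- a weak tilt}

Suppose that $\bl\sqrt N<\log^3N$. Then $N\sim n$ and $\lambda=O(n^{-1/2}\log^3n)$. Write $P=P_a$ and $\PP=\PP_{an}$, so that the coordinates are independent with law $P$.

If $\lambda=0$ and $d\ge\EE D_{an}+\sigma\sqrt n\log n$, then $\cX\setminus B(T_{an})$ is negligible by \eqref{eq:count} and Bernstein's inequality, and we are done. We exclude this case. We have $P_{a+1}/P=1+O(\lambda)$, and $1-2\tau_a=O(\lambda)$ in a tie. So \eqref{eq:means} gives
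\begin{equation}
\label{eq:centre}
k=\EE|x|+\tO(\sigma\sqrt n),\qquad d=\EE D_{an}+\tO(\sigma\sqrt n).
\end{equation}

\subsubsection{Deleting atypical members}

\begin{claim}
\label{cl:rare}
An event $\mathcal E$ with $\PP(\mathcal E)\le e^{-\log^7n}$ contains negligibly many members of $\cF$.
\end{claim}

\begin{proof}
Let $j_0=\lceil\sigma n^{-1/2}\log n\rceil$. We first show that all but negligibly many members lie in a ball $B(T_p)$ with $|p-an|=O(j_0n)$. If $\lambda\sigma=\Omega(1)$, this is \lref{range}. Let $\lambda\sigma\to0$, and for $x\in\cF$ choose an integer $p$ minimizing $D_p(x)$. Then $x\in B(T_p)$. Suppose that $p\ge(a+j_0+1)n$. Since $D_{p-n}(x)\ge D_p(x)$, at least half of the coordinates of $x$ are at least as large as those of $T_p$. Like $\tau_c$, the probability $P_c(X\ge c)$ decreases in $c$. For $c=a+j_0+1$ it is at most
$$P(X>a+j_0)+O(\lambda j_0)\le\tfrac12-\Omega(j_0/\sigma).$$
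By Hoeffding's inequality these $x$ have $\PP_p$-probability $e^{-\Omega(\log^2n)}$. The case $p\le(a-j_0-1)n$ is symmetric.

If $|p-an|=O(j_0n)$, each factor of $\PP_p$ has density $1+O(\lambda j_0)$ with respect to $P$. By the Cauchy--Schwarz inequality,
$$\PP_p(\mathcal E)^2\le\PP(\mathcal E)(1+O(\lambda^2j_0^2))^n\le\PP(\mathcal E)e^{O(\log^6n)}.\qedhere$$
\end{proof}

We choose $b\in\{a,a+1\}$ with $0<b<\ell$ as follows. If $a=0$, let $b=1$. If $a=\ell-1$, let $b=a$; here $P(\ell)\le\frac13+o(1)$, because $\theta\ge0$. Otherwise let $b=a$ if $P(X>a)\le\frac12-\frac1{2\sigma}$, and $b=a+1$ if not. Since $a$ is a median, \lref{shape} gives in each case, for all $j\ge1$,
\begin{equation}
\label{eq:drift}
\begin{split}
P(X\ge b+j)&\le\tfrac12-\Omega(\min\{1,j/\sigma\}),\\
P(X\ge b-j)&\ge\tfrac12+\Omega(\min\{1,j/\sigma\}).
\end{split}
\end{equation}
Put $W=\sigma\sqrt n\log^5n$ and $Q=[(b-1)n-W,\,bn+W]\cap[0,n\ell]$.

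\begin{claim}
\label{cl:window}
After deleting negligibly many members of $\cF$, any two members have a witness in $Q$.
\end{claim}

\begin{proof}
Let $q=bn+w$ with $w>W$, and write $T_q=b\one+(j_1,\dots,j_n)$. Then $D_q-D_{bn}$ is a sum of independent terms. The $i$th one lies in $[-j_i,j_i]$, and by \eqref{eq:drift} its mean is $\Omega(j_i\min\{1,j_i/\sigma\})$. Hoeffding's inequality gives
$$\PP(D_q\le D_{bn})\le\exp\big(-\Omega(\min\{n,w^2/(n\sigma^2)\})\big)\le e^{-\Omega(\log^{10}n)}.$$
By \clref{rare} we may assume that $D_q>D_{bn}$ on $\cF$ for all such $q\le2k-t$. Then a witness $q$ can be replaced by $bn$. In the same way a witness below $Q$ can be replaced by $(b-1)n$.
\end{proof}

\subsubsection{A Gaussian model}

Call a centre $c$ \textit{admissible} if $c=T_q$ for an integer $q\in Q$, or $c=\frac qn\one$ for a real $q\in Q$. Put
$$h=1+\sigma/\sqrt n,\qquad\eta=n^{0.38}h.$$
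The coordinates of an admissible centre are $b+\tO(h)$. Since $\lambda\sigma=O(1)$,
\begin{equation}
\label{eq:small}
\lambda h\sqrt n=\tO(1),\qquad\lambda\eta+\frac\eta{\sigma\sqrt n}=\tO(n^{-0.12}).
\end{equation}

Split $[n]$ into $m=\lfloor n^{1/4}\rfloor$ intervals of length $\Theta(n^{3/4})$, called blocks. Let $Y_j$ be the sum of the vectors (C) over the $j$th block, and let $Y=Y(x)=(Y_1,\dots,Y_m)$. Note that $|x|$ is an affine function of $Y$. Let $\chi_i=1$ if $x_i\ge b$ and $\chi_i=-1$ otherwise. For an admissible $c$, let $\bar c$ be obtained by averaging $c$ over each block, and put
$$L_c=\sum_i\chi_i(x_i-\bar c_i)+\text{const},$$
where the constant makes $\EE L_c=\EE\|x-c\|$. This is an affine function of $Y$ with coefficients $\tO(h)$. The function $L_*=L_{a\one}$ is exactly $D_{an}$.

\begin{claim}
\label{cl:linear}
For every admissible $c$ we have $\PP\big(\big|\|x-c\|-L_c\big|>\eta\big)\le\exp(-n^{\Omega(1)})$.
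\end{claim}

\begin{proof}
Let $j_i$ be the distance from $c_i$ to $[b-1,b]$, so $\sum j_i\le W$. The remainder $\delta_i=|x_i-c_i|-\chi_i(x_i-c_i)$ lies in $[0,2j_i]$ and is nonzero with probability $O(\lceil j_i\rceil/\sigma)$. We have
$$\|x-c\|-L_c=\sum_i(\delta_i-\EE\delta_i)+\sum_i(\bar c_i-c_i)(\chi_i-\EE\chi_i).$$
The first sum has terms $\tO(h)$ and variance $\tO(h^2W/\sigma)=\tO(h^2\sqrt n)$. The second has $O(n^{3/4})$ bounded terms, as $c=\bar c$ outside one block. Apply Bernstein's inequality.
\end{proof}

Let $\varphi$ be the Gaussian density with the mean and covariance of $Y$, and let $H$ be the hyperplane of the vectors $y$ that correspond to $|x|=k$. We parametrize $H$ by omitting the second coordinate of $Y_m$. In this parametrization we use Lebesgue measure, and the \textit{cell} of a lattice point is the unit cube centred at it. Let $\nu$ be the measure on $H$ with density
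$$\cZ e^{\lambda(L_*-d)}\varphi.$$
Then $\gamma=\nu/\nu(H)$ is a Gaussian probability measure.

Call a point \textit{$C$-moderate} if each of its coordinates is within $\log^Cn$ standard deviations of its mean under $\varphi$. For every fixed $C$ and every $C$-moderate lattice point $y\in H$,
\begin{equation}
\label{eq:cell}
|\{x\in\cX:Y(x)=y\}|=(1+o(1))\,\nu(\text{cell of }y).
\end{equation}
Indeed, by \eqref{eq:count} the left side is $\cZ e^{\lambda(L_*(y)-d)}\PP(Y=y)$. By \lref{llt}$(ii)$, applied to each block, $\PP(Y=y)=(1+\tO(mn^{-3/8}))\varphi(y)$. A cell has $\ell_1$-diameter $O(m)$, so the logarithm of the density varies on it by $\tO(mn^{-3/8})=o(1)$. For the same reason each $L_c$ varies by less than $\eta$ on a cell.

The following consequence will be used twice.

\begin{claim}
\label{cl:bulk}
If $\lambda\sigma\sqrt n=\tO(1)$, then $|\cX|\sim\nu(H)$. Moreover, for uniform $x\in\cX$ the law of $Y(x)$ is within $o(1)$ in total variation of $\gamma$ rounded to the lattice.
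\end{claim}

\begin{proof}
By \eqref{eq:centre} and \lref{shape}$(ii)$, $\EE e^{2\lambda(D_{an}-d)}\le\exp(\tO(1))$. So by \eqref{eq:count} and the inequalities of Cauchy--Schwarz and Bernstein, $Y(x)$ is $C$-moderate for all but negligibly many $x\in\cX$, if $C$ is large. The mean of $\gamma$ is $\tO(1)$ standard deviations away from that of $\varphi$, so $\gamma$ is concentrated on such points too. Now use \eqref{eq:cell}.
\end{proof}

Next we estimate the mean of $L_c$ and its standard deviation $s_c$ under $\gamma$. Let $\gamma_0$ be $\varphi$ conditioned on $H$. It has the same covariance as $\gamma$, and $\EE_\gamma L_c=\EE_{\gamma_0}L_c+\lambda\,\mathrm{Cov}_{\gamma_0}(L_c,L_*)$. By \eqref{eq:centre}, conditioning on $H$ moves the mean of an affine function by $\tO(1)$ times its standard deviation under $\varphi$. This deviation is $\tO(\sigma\sqrt n)$ for $L_c$, and by \eqref{eq:small} it is $\tO(1)$ for
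$$G_c=\lambda(L_*-L_c).$$
Therefore
\begin{equation}
\label{eq:mean}
\EE_\gamma L_c-d=\big(\EE\|x-c\|-\EE D_{an}\big)+\lambda s_c^2+\tO(\sigma\sqrt n).
\end{equation}
The bracket is nonnegative because $a$ is a median.

The number $s_c^2$ is the minimum over $\xi\in\RR$ of the variance of $L_c-\xi|x|$ under $\varphi$. The vector (C) has covariance $\Theta(M^2)$. If $b\ge2$, its last two coordinates have coefficients $1-\xi$ and $1+\xi$ in $L_c-\xi|x|$. If $b=1$, then $\sigma=O(1)$ by \lref{shape}$(iii)$, and its two coordinates have coefficients $1-\xi-2\bar c_i$ and $1-\xi$. Hence
\begin{equation}
\label{eq:var}
s_c=\Omega(\sigma\sqrt n)\ \text{ if }b\ge2,\qquad s_c=\Omega(|c|/\sqrt n)\ \text{ if }b=1.
\end{equation}

Define $z_c\in[-\infty,\infty]$ by $\gamma(L_c\le d+2\eta)=\Phi(z_c)$. Consider the admissible centre $c_0=\max\{a,1\}\one$. For it the bracket in \eqref{eq:mean} is $0$ or $n(1-2\rho)=\tO(\sqrt n)$, and $s_{c_0}=\Theta(\sigma\sqrt n)$. So
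\begin{equation}
\label{eq:z}
z_{c_0}\ge-\tO(1+\lambda\sigma\sqrt n),\qquad\text{and}\qquad\EE_\gamma L_\one=d+\tO(\sqrt n)\ \text{ if }b=1.
\end{equation}

\subsubsection{From half-spaces to balls}

In this part we assume that $b\ge2$ or $t\ge n^{0.45}$.

\begin{claim}
\label{cl:back}
If $c$ is admissible and $z_c\ge z_{c_0}$, then $\nu(L_c\le d+2\eta)$ is at most $(1+o(1))|B(c)|$ plus a negligible term.
\end{claim}

\begin{proof}
First we show that $s_c\ge n^{0.4}$ if $b=1$. Otherwise $|c|=O(n^{0.9})$ by \eqref{eq:var}. So $c\in[0,1]^n$ and $L_c=k-\sum\bar c_i\chi_i$ on $H$. The passage from $\varphi$ to $\gamma$ involves only $Y_1+\dots+Y_m$, so the $\gamma$-means of the $Y_j$ are proportional to the lengths of the blocks. By \eqref{eq:z},
$$\EE_\gamma L_c-k=\frac{|c|}n(\EE_\gamma L_\one-k)=O(n^{-0.1})(t+\tO(\sqrt n))=o(t).$$
Since also $\eta=o(t)$, we get $z_c\le-n^{0.05}/2<z_{c_0}$, a contradiction.

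Now \eqref{eq:small}, \eqref{eq:var} and \eqref{eq:z} give $(\eta/s_c)(1+\max\{0,-z_c\})\to0$ for every $b$. Hence $\Phi(z_c-4\eta/s_c)\sim\Phi(z_c)$, and it is enough to bound $\nu(L_c\le d-2\eta)$.

On this half-space the density of $\nu$ with respect to $\gamma_0$ is at most $\cZ e^{G_c}$. Under $\gamma_0$ the mean of $G_c$ is at most $\tO(1)$, and its variance is $\tO(1)$. By the Cauchy--Schwarz inequality, the points of the half-space that are not $C$-moderate or have $G_c>\log^Cn$ have negligible measure, if $C$ is large. By \eqref{eq:cell}, the measure of the rest is at most $1+o(1)$ times the number of $x\in\cX$ with $L_c\le d-\eta$ and $G_c\le\log^Cn+1$. Each such $x$ has $\PP(x)\ge\cZ^{-1}\exp(-\tO(1))$ by \eqref{eq:count}. So by \clref{linear} all but negligibly many of them lie in $B(c)$.
\end{proof}

By Claims~\ref{cl:rare} and~\ref{cl:linear} and Bernstein's inequality, we may assume that every $x\in\cF$ has a $4$-moderate $Y(x)$ and satisfies $|D_q(x)-L_{T_q}|\le\eta$ for all integers $q\in Q$. Let $A$ be the union of the cells of the points $Y(x)$, $x\in\cF$. By \eqref{eq:cell},
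$$|\cF|\le(1+o(1))\nu(A).$$
By \clref{window}, the set $A$ and the functions $L_{T_q}-d-2\eta$ with $q\in Q\cap\ZZ$ satisfy the hypothesis of \lref{gauss}. Choose $q\in Q\cap\ZZ$ with the largest $z_{T_q}$. Note that $z_{T_q}\ge z_{c_0}$.

\vspace{2mm}

\textit{Case 1:} $z_{T_q}<0$. By \lref{gauss}$(i)$, $\nu(A)\le\nu(L_{T_q}\le d+2\eta)$. Then \clref{back} gives the first alternative of \eqref{eq:goal}.

\vspace{2mm}

\textit{Case 2:} $z_{T_q}\ge0$. By \lref{gauss}$(ii)$ there is a convex combination $L=\sum\alpha_pL_{T_p}$ with $\EE_\gamma L\le d+2\eta$ and $\nu(A)\le\nu(L\le d+2\eta)$. Let $c=\frac1n(\sum\alpha_pp)\one$. Then
$$L=L_c+\Big(\sum_p\alpha_p\EE D_p-\EE\|x-c\|\Big)+\sum_iv_i(\chi_i-\EE\chi_i),$$
where the $v_i$ are constant on blocks and have sum $0$. The middle term is nonnegative, as $s\mapsto E_a|X-s|$ is convex. The last term is uncorrelated with $Y_1+\dots+Y_m$, while $L_c$, $L_*$ and $|x|$ are functions of this sum. So under $\gamma$ it is a centred Gaussian variable independent of $L_c$. Removing the two terms does not increase the mean or the variance. Since the mean is at most $d+2\eta$,
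$$\nu(L\le d+2\eta)\le\nu(L_c\le d+2\eta).$$
Applying \clref{back} to whichever of $c$ and $c_0$ has the larger $z$, we get $\Max\le(1+o(1))\max\{\Fr,\Di\}$.

We also have $\lambda\sigma\sqrt n=\tO(1)$. This is clear if $b=1$, and for $b\ge2$ it follows from $z_{T_q}\ge0$, \eqref{eq:mean} and \eqref{eq:var}. So Claims~\ref{cl:bulk} and~\ref{cl:back} give $|B(T_q)|\ge(\frac12-o(1))|\cX|$. This is the second alternative of \eqref{eq:goal}.

\subsubsection{Small intersections}

It remains to treat $b=1$ and $t<n^{0.45}$. Here $\sigma=O(1)$, so \clref{bulk} applies. That claim and \eqref{eq:cell} are equally valid with a single block. Then $H$ is a line, parametrized by the size $j$ of the support, and $L_\one=k+n-2j$. By \eqref{eq:var} and \eqref{eq:z}, the law of $j$ for uniform $x\in\cX$ is within $o(1)$ of a rounded normal law $(\phi_j)$ with variance $\Theta(n)$ and mean $n/2+\tO(\sqrt n)$.

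Let $f_j$ be the fraction of the $j$-subsets of $[n]$ that are supports of members of $\cF$. Then $|\cF|/|\cX|\le\sum f_j\phi_j+o(1)$. The supports are intersecting, so $f_j+f_{n-j}\le1$. By the Erd\H{o}s--Ko--Rado theorem, $f_j\le\frac12$ for $j\le n/2$.

If the mean of the normal law is at least $n/2$, then $\phi_j\le\phi_{n-j}$ for $j<n/2$. Hence $\sum f_j\phi_j\le\sum_{j\ge n/2}\phi_j$. The last sum is at least $1/2$. Up to $o(1)$ it is the density of $B(T_n)$, which is given by $j\ge(n+t)/2$.

Otherwise $\phi_j\ge\phi_{n-j}$ for $j<n/2$, and $\sum f_j\phi_j\le\frac12$. Let $p=\lfloor n^{0.95}\rfloor$. Given $j=n/2+\tO(\sqrt n)$, the number of elements of the support in $[p]$ is hypergeometric, with mean $p/2+o(\sqrt p)$ and variance $(1+o(1))p/4$. Since $t=o(\sqrt p)$, the density of $B(T_p)$ tends to $1/2$.

In both cases $\Max\le(1+o(1))\Fr$. This completes the proof of \tref{main}.\qed

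\section{Proof of \tref{sharp}}

$\bullet$ Proof of $(i)$:

\vspace{2mm}

A uniform $x\in\cX$ consists of independent geometric variables conditioned on their sum being $k$. We take $\PP(X\ge j)=\beta^j$ with $\beta=k/(n+k)$, so that the mean of the sum is $k$. For $k\sim(\sqrt2+1)n$ we have $\beta^2\to\frac12$. Let $N_j$ be the number of coordinates that are at least $j$.

Apply \lref{llt}$(i)$ to $(1_{X\ge1},1_{X\ge2},X)$. The differences of the values of this vector generate $\ZZ^3$, so the hypotheses hold. We find that $(N_1-\beta n,N_2-\beta^2n)/\sqrt n$ tends in law to a centred Gaussian vector with a positive definite covariance matrix $\Gamma$. Put $v_s=(1,s)^T$ and $v=v_{1/2}$, and choose $\xi>0$ with $\Phi(\xi\sqrt{v^T\Gamma v})=\alpha$. By adjusting $k$ and then $t$ by $O(\sqrt n)$, we arrange that
$$G=\big(N_1-\tfrac{n+t}2,\ N_2-\tfrac n2\big)^T/\sqrt n$$
tends to the Gaussian vector with mean $\xi\Gamma v$ and covariance $\Gamma$.

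For $0\le s\le1$ we have $d-\|x-(1+s)\one\|=2\sqrt n\,v_s^TG$. So the density of $B(\frac32\one)$ tends to $\alpha$.

For an integer $p=(1+s)n$ with $0\le s\le1$, the variable $(d-D_p)/(2\sqrt n)$ is $v_s^TG$ plus a hypergeometric fluctuation. In the limit this fluctuation is independent of $G$ and has variance $s(1-s)/4$. So the density of $B(T_p)$ is
$$\Phi\left(\frac{\xi\,v_s^T\Gamma v}{\sqrt{v_s^T\Gamma v_s+s(1-s)/4}}\right)+o(1).$$
The main term is less than $\alpha$ for every $s\in[0,1]$. For $s\ne\frac12$ this is the Cauchy--Schwarz inequality, and for $s=\frac12$ it is due to the extra variance. By compactness the gap is uniform.

Finally, with probability $1-o(1)$ we have $N_1\ge0.6n$ and $N_j\le0.4n$ for all $j\ge3$. Condition on the numbers $N_j$ and use Chebyshev's inequality. For each $p<n$ we get $D_p\ge D_n-n^{1/3}$, and for each $p>2n$ we get $D_p\ge D_{2n}-n^{1/3}$, with probability $1-o(1)$ uniformly in $p$. So the other Frankl families are asymptotically no larger. By the remark in Section~2, neither is any other ball with an integer centre.

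\vspace{3mm}

$\bullet$ Proof of $(ii)$:

\vspace{2mm}

Fix $n\ge5$ and a small rational $\tau>0$, and let $t=\tau k$ with $k\to\infty$. By \lref{vol} and scaling, it is enough to show that $V>V_0$ for $\ell=k=1$ and $d=1-\tau$. As we saw, $V_0$ is attained by a centre $s\one$. The corresponding set is
$$A_0=\{x\in\Delta:x(I)\ge f(|I|)\text{ for all }I\},\qquad f(j)=js-r,\qquad r=(ns-\tau)/2.$$
It is nonempty, so $r\ge0$ and $ns-r\le1$.

The ball with centre $\tau\one$ misses only points with $\sum(\tau-x_i)^+>(n-1)\tau/2\ge2\tau$. Such points have three coordinates below $\tau$, so they form an $O(\tau^3)$ fraction of $\Delta$. If $r\le s$, then $f(2)\ge s\ge\tau/n$, and $A_0$ misses an $\Omega(\tau^2)$ fraction. Hence $r>s$ for small $\tau$. This means that $f(1)<0$ and $f(n-1)>\tau$.

Replace $f(1)$ by $0$ and $f(n-1)$ by $\tau$. The new set still has diameter at most $2d$, and it contains $A_0$. Consider the point of $\Delta$ whose first $n-1$ coordinates are equal and have sum $f(n-1)-\delta'$, where $\delta'>0$ is small. Its last coordinate exceeds $s$. It is not in the closed set $A_0$. For $2\le j\le n-2$, any $j$ of its coordinates have sum at least $js-j(r+\delta')/(n-1)>f(j)$. So it satisfies all new constraints with $1\le|I|\le n-1$ strictly. Hence the new set has larger volume.\qed

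\section{Concluding remarks}

The proof also locates the optimal family. For a strong tilt it is asymptotically $B(T_{p^*})$, and the bound in \lref{lower} is an asymptotic formula for $\Max$. In all cases treated in Section~4 the two-variable convex function $\Lambda$ gives $\Max$ up to a factor $N^{O(1)}$.

Our results are asymptotic, and we do not determine the exact value of $\Max$. By \tref{sharp}$(ii)$, an exact answer for all parameters cannot consist of balls. We have made no attempt to estimate $n_0$. Is the relative error in \tref{main}$(i)$ at most $O(n^{-1/2})$?

The compression in Section~2 needs the same bound $\ell$ in every coordinate. It would be interesting to know whether balls remain asymptotically optimal in the levels of a box with unequal sides, that is, among the divisors of an integer that have $k$ prime factors counted with multiplicity.

\end{document}
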